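\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\E}{E}
\newcommand{\fr}{\mathfrak}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Einstein metrics on flag manifolds with five isotropy summands]{Homogeneous Einstein metrics on flag manifolds with five isotropy summands, without Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arvanitoyeorgos, Chrysikos and Sakane showed by computer algebra that the flag manifolds $\E_6/(\SU(4)\times\SU(2)\times\U(1)\times\U(1))$ and $\E_7/(\U(1)\times\U(6))$ with five isotropy summands carry exactly seven invariant Einstein metrics. They also found non-K\"ahler Einstein metrics on $\SO(n+2p+2)/(\U(1)\times\U(p)\times\SO(n))$. We give proofs which can be checked by hand. The Einstein equations of all these spaces form one two-parameter family. Existence follows from the intermediate value theorem along explicit curves, and the exact count follows from sign and monotonicity arguments.
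\end{abstract}

\maketitle

\section{Introduction}

An Einstein metric is a Riemannian metric $g$ whose Ricci tensor is a constant multiple of $g$. Let $M=G/K$ be a generalized flag manifold, so that $K$ is the centralizer of a torus in a compact simple Lie group $G$. A $G$-invariant metric on $M$ is given by one positive number for each isotropy summand, and the Einstein condition is a system of rational equations in these numbers. For two, three and four summands we refer to \cite{AC1}, \cite{Arv}, \cite{Kim}, \cite{AC2} and the survey \cite{Sur}. Newton polytopes bound the number of isolated complex solutions (\cite{Gr}, \cite{BF}), but they do not decide how many solutions are positive.

The spaces with five summands and $b_2(M)=2$ were studied by Arvanitoyeorgos, Chrysikos and Sakane in \cite{ACS}. They are listed in Table 1, together with the dimensions $d_i$ of the summands and two parameters $n,p$.

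\medskip
\begin{center}
{\small {\bf Table 1.} The flag manifolds and their parameters

\smallskip
\begin{tabular}{l|l|l}
$M=G/K$ & $(d_1,\dots,d_5)$ & $(n,p)$\\ \hline
$\SO(n+2p+2)/(\U(1)\times\U(p)\times\SO(n))$ & $(2p,\,2pn,\,2n,\,p(p-1),\,2p)$ & $n\ge1,\ n\ne2,\ p\ge2$\\
$\E_6/(\SU(4)\times\SU(2)\times\U(1)\times\U(1))$ & $(8,24,16,2,8)$ & $(3,\,3/2)$\\
$\E_7/(\U(1)\times\U(6))$ & $(12,40,30,2,12)$ & $(10/3,\,4/3)$
\end{tabular}}
\end{center}
\medskip

The three main theorems of \cite{ACS} rest on Gr\"obner bases, and we know of no other proof of them. For $\E_6$, eliminants of degrees $12$ and $24$ are solved numerically, and the roots are substituted into polynomials with coefficients of about seventy digits. For the classical spaces, three eliminants of degree $12$ with coefficients depending on two parameters are computed. Their signs are then found by expanding polynomials of still higher degree, in four ranges of $p$.

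In the present paper we prove these theorems without eliminants and without numerical root finding. Once the fractional parameters of Table 1 are allowed, all the spaces have the same Einstein equation. Following \cite{ACS}, we separate the metrics $(x_1,\dots,x_5)$ with $x_1=x_5$ from the others. When $x_1=x_5$, two of the three equations define a simple curve, and we find sign changes of the third equation along it. This settles the classical spaces. The exact count for $\E_6$ and $\E_7$ needs a longer case analysis, whose numerical content is a number of inequalities between explicit constants. No result of \cite{ACS} is used.

Section 2 contains the Ricci tensor and a criterion for isometry. In Section 3 we prove Theorems B and C. Sections 4 and 5 count the solutions for $\E_6$ and $\E_7$, which proves Theorem A. Metrics are always counted up to isometry and scale.

\medskip
\noindent{\sc Theorem A.} {\it Each of the two exceptional spaces in Table 1 has exactly seven invariant Einstein metrics. Two of them are K\"ahler and five are not.}

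\smallskip
\noindent{\sc Theorem B.} {\it For $p\ge2$ and $n\ge1$, $n\neq2$, the space $\SO(n+2p+2)/(\U(1)\times\U(p)\times\SO(n))$ has at least two invariant non-K\"ahler Einstein metrics.}

\smallskip
\noindent{\sc Theorem C.} {\it For $n\ge4$, the space $\SO(n+6)/(\U(1)\times\U(2)\times\SO(n))$ has at least four invariant non-K\"ahler Einstein metrics.}

\medskip
In \cite{ACS}, Theorem B is stated for $p\ge3$ and Theorem C for $n\ge7$.

\section{The Ricci tensor on flag manifolds with five isotropy summands}

Throughout the paper we put
\[
q=p-1,\qquad k=p+1,\qquad T=n+p,\qquad N=n+2p .
\]

\subsection{Isotropy summands and K\"ahler metrics}
We use the following standard facts (\cite{AP}, \cite[Chapter 8]{Be}). Let $B$ be minus the Killing form, $\fr g=\fr k\oplus\fr m$ the orthogonal decomposition, and $\fr t$ the center of $\fr k$. The irreducible summands $\fr m_i$ of $\fr m$ are inequivalent. They correspond to the pairs $\pm\xi_i$ of $\fr t$-roots, that is, of nonzero restrictions of roots to $\fr t$. The invariant metrics are $\sum x_iB|_{\fr m_i}$ with $x_i>0$. The closed invariant $2$-forms are $\Omega_H=B(H,[\cdot,\cdot])$ with $H\in\fr t$, and $b_2(M)=\dim\fr t$. An invariant metric is K\"ahler for some complex structure if and only if there is an $H$ with $x_i=|\xi_i(H)|$ for all $i$.

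For the spaces in Table 1, $\xi_2$ and $\xi_3$ are coordinates on $\fr t$, and
\[
\xi_1=\xi_3-\xi_2,\qquad \xi_4=2\xi_2,\qquad \xi_5=\xi_3+\xi_2 .
\]
In the classical case this, and the dimensions, come from decomposing $\Lambda^2(\mathbb R^2\oplus\mathbb R^{2p}\oplus\mathbb R^n)$. The exceptional spaces are obtained by painting black the simple roots $(\al_1,\al_5)$ of $\E_6$ and $(\al_7,\al_2)$ of $\E_7$, numbered as in the tables of \cite{Bou}. The roots with coefficients $(1,0)$, $(0,1)$, $(1,1)$, $(0,2)$, $(1,2)$ at these nodes give $\fr m_1,\dots,\fr m_5$. There are $4,12,8,1,4$ of them for $\E_6$ and $6,20,15,1,6$ for $\E_7$. In every case $(d_1,\dots,d_5)$ is proportional to $(2p,2pn,2n,pq,2p)$. The K\"ahler condition reads
\begin{equation}\label{kahler}
x_4=2x_2,\qquad \{x_1,x_5\}=\{x_2+x_3,\ |x_2-x_3|\}.
\end{equation}
In particular, no metric with $x_1=x_5$ is K\"ahler.

There is an automorphism of $G$ which preserves $K,\fr m_2,\fr m_3,\fr m_4$ and interchanges $\fr m_1$ and $\fr m_5$. In the classical case it is conjugation by a reflection of $\mathbb R^2$. In the exceptional cases $d_4=2$, so $\xi_4$ comes from a single root, which is orthogonal to the roots of $K$. The reflection in this root preserves $K$ and reverses the string $\xi_1,\xi_3,\xi_5$.

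\subsection{The Ricci tensor}
Let $c_{ijl}=\sum B([X,Y],W)^2$, where $X,Y,W$ run over $B$-orthonormal bases of $\fr m_i,\fr m_j,\fr m_l$. These constants are symmetric in $i,j,l$ (\cite{WZ}). By \cite[Lemma 1.1]{PS}, $\Ric=\sum r_ix_iB|_{\fr m_i}$ with
\[
r_i=\frac1{2x_i}+\frac1{4d_i}\sum_{j,l}c_{ijl}\,S_i^{jl},\qquad S_i^{jl}=\frac{x_i^2-x_j^2-x_l^2}{x_ix_jx_l}.
\]
It is customary to obtain relations among the $c_{ijl}$ from K\"ahler metrics (see e.g.\ \cite{Sur}). Together with the above automorphism, this determines all of them.

\begin{prop}\label{ricci}
The numbers $R_i=4Nr_i$ are
\begin{gather*}
R_1=\frac{2N}{x_1}+nS_1^{23}+qS_1^{45},\qquad
R_2=\frac{2N}{x_2}+S_2^{13}+S_2^{35}+qS_2^{24},\qquad
R_3=\frac{2N}{x_3}+pS_3^{12}+pS_3^{25},\\
R_4=\frac{2N}{x_4}+2S_4^{15}+nS_4^{22},\qquad
R_5=\frac{2N}{x_5}+nS_5^{23}+qS_5^{14}.
\end{gather*}
\end{prop}

\begin{proof}
We have $c_{ijl}=0$ unless $\xi_i\pm\xi_j\pm\xi_l=0$. This leaves $c_{123}=c_{235}$, $c_{224}$ and $c_{145}$. Take a K\"ahler metric with $x_1=x_2-x_3$, $x_5=x_2+x_3$, $x_4=2x_2$. Each $x_iS_i^{jl}$ which occurs equals $\pm2$, so the numbers $\rho_i=x_ir_i$ are
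\[
\frac12-\frac{c_{123}+c_{145}}{d_1},\quad \frac12-\frac{c_{224}}{d_2},\quad \frac12-\frac{2c_{123}}{d_3},\quad \frac12+\frac{2c_{145}+c_{224}}{2d_4},\quad \frac12+\frac{c_{123}-c_{145}}{d_1}.
\]
The Ricci form is closed and invariant. Hence the $\rho_i$ satisfy the same linear relations as the $x_i$, namely $\rho_5-\rho_1=2\rho_3$ and $\rho_1+\rho_5=2\rho_2=\rho_4$. These give $c_{123}=nd_1/(2N)$, $c_{145}=qd_1/(2N)$ and $c_{224}=nc_{145}$.
\end{proof}

\subsection{Isometries}

\begin{lemma}\label{isom}
Two invariant metrics are isometric if and only if they agree up to the interchange of $x_1$ and $x_5$.
\end{lemma}

\begin{proof}
The automorphism above gives one implication. Conversely, harmonic forms are invariant, so the harmonic $2$-forms of any invariant metric are the $\Omega_H$. An isometry therefore pulls $\Omega_H$ back to $\Omega_{LH}$ for a linear automorphism $L$ of $\fr t$. It also preserves the eigenvalues of these forms, which are $\pm\sqrt{-1}\,\xi_i(H)/x_i$ on $\fr m_i$.

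Thus $L$ permutes the four lines $\xi_3/\xi_2=\infty,-1,0,1$ on which $\Omega_H$ degenerates. It fixes the first, where the nullity $d_2+d_4$ is largest. So it acts affinely on $\xi_3/\xi_2$ and fixes $0$. Hence $L=c\,\mathrm{diag}(\pm1,\pm1)$ with $c>0$, and $c=1$ because symplectic volumes are preserved. Comparing eigenvalues, we see that $x_3$, $\{x_1,x_5\}$ and $\{x_2,x_4/2\}$ are preserved. Finally, the distributions $\fr m_2$ and $\fr m_4$ cannot be interchanged, since only the second is integrable.
\end{proof}

\section{Existence of Einstein metrics with $x_1=x_5$}

We write the metric as $(w,1,y,z,w)$ and put
\[
e=w-1,\qquad \eta=y-1,\qquad a=z/w,\qquad Z=ay,\qquad \nu=(n-2)/N .
\]
Note that $2k=N(1-\nu)$. After multiplication by $wy$, the equations $R_1=R_3$ and $R_2=R_3$ become
\begin{align}
qZ&=Ne^2+Ny(2-y)-2n,\quad\text{that is,}\quad q(2-Z)=N(\nu+\eta^2-e^2),\label{I}\\
qw^2(2-Z)&=2\eta\,\big(k(1+y)-Nw\big).\label{II}
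\end{align}
On the curve defined by \eqref{I} and \eqref{II}, the Einstein condition is the vanishing of $A=z(R_4-R_1)=z(R_4-R_2)$. These two expressions for $A$ are
\begin{equation}\label{A}
A=\varphi(a)+nZ-nX=\varphi(z)+2Z+2X,
\end{equation}
where $\varphi(t)=(t-2)\big((T+1)t-2q\big)$ and $X=a(w^2-1)(1-Z)/y$. Eliminating $X$, or expanding the first expression, we get
\begin{align}
(n+2)A&=2\varphi(a)+n\varphi(z)+4nZ,\label{A2}\\
y^2A&=(Z-2y)(kZ-2qy)+nZ\big(\eta^2+w^2(Z-1)\big).\label{A3}
\end{align}

\begin{prop}\label{plus}
If $p>1$, and $n>2$ or $n=1$, there are at least two Einstein metrics $(w,1,y,z,w)$ with $y<1$.
\end{prop}

\begin{proof}
We define $Z$ by \eqref{I}. Then \eqref{II} becomes $f=0$, where
\begin{align*}
f&=y(\nu y-e^2)-(w^2-1)(y-y^2+e^2-\nu)\\
&=\nu y^2+2(\nu-y+y^2)e+(\nu-2y+y^2)e^2-2e^3-e^4 .
\end{align*}
In each case we solve $f=0$ for $e$ continuously on an interval of values of $y$, so that $Z<0$ near the left end and $a,z\ge2$ at the right end. By \eqref{A2}, $A>0$ at the right end. At the last zero $y_0$ of $Z$ we have $a=z=0$ and $A=4q>0$. It is therefore enough to find one $y>y_0$ with $A<0$.

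\smallskip
\underline{\bf Case of $n>2$.} For $0<y\le1$ the coefficients of $f$ as a polynomial in $e$ change sign once. By Descartes' rule $f$ has a unique positive root $e(y)$, which is simple. The first expression for $f$ gives $f\le0$ at $e=\sqrt\nu$, and $f=-(w^2-1)(1-y)(y-\nu)$ at $e=\sqrt{\nu y}$. Hence
\begin{equation}\label{ebound}
e(y)^2\le\nu\quad(0<y\le1),\qquad e(y)^2\le\nu y\quad(\nu\le y\le1).
\end{equation}
We use the interval $[\nu,1]$. At $y=\nu$ we have $e=\nu$ and $qZ=-4$. At $y=1$ we have $e=\sqrt\nu$ and $z>a=Z=2$.

Put $h=(n+2)/(T+1)\in(0,1)$. The quadratic $\varphi$ takes its minimum $-(T+1)h^2$ at $N/(T+1)=2-h$. Choose $y>y_0$ with $z=2-h$. By \eqref{A}, $(n+2)X=(n-2)Z+\varphi(a)-\varphi(z)>0$, so $Z<1$. We claim that
\begin{equation}\label{Zbound}
(T+1)Z\le 3n-2 .
\end{equation}
This is clear if $Z\le h$. If $h<Z<1$, then \eqref{I} and $Z/z<y\le1$ give
\[
\frac{2n}{T+1}\ \ge\ Z\Big(1+h-\frac Zz\Big)\ \ge\ \frac{Z+h}2 .
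\]
The last inequality holds at $Z=h$ and $Z=1$, because $z\ge1$ and $z(1+h)\ge2$, and in between by concavity. This proves \eqref{Zbound}.

By \eqref{ebound}, $\varphi(a)-\varphi(z)=(T+1)a^2e^2\le(T+1)a\nu Z<(n-2)Z$. Now \eqref{A2} and \eqref{Zbound} yield
\[
(T+1)(n+2)A<2(3n-2)^2-(n+2)^3=-n(n-6)^2\le0 .
\]

\underline{\bf Case of $n=1$.} Here $\nu<0$, and we use the interval $(0,\frac12]$. On the range $\sqrt{1-y^2}\le w\le1$ we have $|e|\le\frac14$, so
\[
\partial f/\partial e=2\nu w-2y(1-y)-2y(2-y)e-6e^2-4e^3<0 .
\]
Also $f\ge wy^3-y^4>0$ at the left end of this range and $f=\nu y^2<0$ at the right end. Thus the range contains a unique root. By \eqref{I}, $qZ\to-2$ as $y\to0$. At $y=\frac12$ we have $qZ\ge\frac34N-2>\frac32q$, so $a>3$ and $z>2$.

Choose $y>y_0$ with $a=2-y$. Then \eqref{I} gives $(T+1)Z\le2$, so $(T+1)y<2$. Since $0\le1-w^2\le y^2$, we have $-X\le Z$. By \eqref{A},
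\[
A\le\varphi(a)+2Z=y\big((T+1)y-6+2a\big)<0.\qedhere
\]
\end{proof}

\begin{prop}\label{minus}
If $1<p\le2$ and $n\ge2p$, there are at least two Einstein metrics $(w,1,y,z,w)$ with $y>1$.
\end{prop}

\begin{proof}
Fix $Z\in[0,2]$ and solve \eqref{I} by $w=1-\sqrt{\eta^2+(n-2p+qZ)/N}$, where $\eta\ge0$ and $w>0$. The function $2\eta(k(2+\eta)-Nw)/w^2$ of $\eta$ vanishes at $0$, increases strictly once it is positive, and tends to $\infty$ as $w\to0$. For $Z=2$ it is positive for all $\eta>0$, since then $w\le1-\sqrt\nu<2k/N$. So \eqref{II} has a unique solution $\eta\ge0$. It depends continuously on $Z$ and vanishes only at $Z=2$.

We claim that
\begin{equation}\label{etabound}
N\eta^2<q(2-Z)\qquad(0\le Z<2).
\end{equation}
Otherwise \eqref{I} gives $e^2\ge\nu$, whence $Nw^2<Nw\le N(1-e^2)\le2k$. Then \eqref{II} gives $qw^2(2-Z)\ge2k\eta^2\ge2kq(2-Z)/N$, which contradicts $Nw^2<2k$.

By \eqref{A3}, $A>0$ at $Z=0$ and at $Z=2$. At $Z=1$ we have $y^2A=-\psi(y)$, where
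\begin{equation}\label{psi}
\psi(y)=2-q+4(1-q)\eta-(n+4q)\eta^2 .
\end{equation}
Since $q\le1$, \eqref{etabound} gives $\psi(y)\ge2-q-N\eta^2>0$ there. So $A$ vanishes in $(0,1)$ and in $(1,2)$.
\end{proof}

Theorems B and C follow from Propositions \ref{plus} and \ref{minus}, condition \eqref{kahler} and Lemma \ref{isom}.

\section{Einstein metrics with $x_1=x_5$ on the exceptional flag manifolds}

From now on $N=6$, $n=4-2q$ and $k=2+q$, with $q=\frac12$ for $\E_6$ and $q=\frac13$ for $\E_7$. When two values are separated by ``resp.'', they refer to these cases in this order.

\begin{prop}\label{four}
There are exactly four Einstein metrics $(w,1,y,z,w)$.
\end{prop}

\begin{proof}
Section 3 provides four, so we need only the upper bound.

\smallskip
{\bf Step 1.} {\it Every solution has $Z<2$, and either $w>1>y$ or $w<1<y$.}

Suppose that $Z\ge2$. Then $A=0$ and \eqref{A3} force $Z<2y$, so $\eta>0$. Now \eqref{II} gives $Nw>2k$, so $nw>k$. But then \eqref{A3} gives $y^2A\ge-2k\eta Z+2nw\eta Z>0$. Hence $Z<2$.

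By \eqref{I}, for $0<Z<2$,
\begin{equation}\label{elow}
e^2\ge\eta^2+Z/12 .
\end{equation}
By \eqref{II}, $\eta$ and $k(1+y)-Nw$ are nonzero and have the same sign. This excludes $0<\eta<e$, because $2k<N$. If $e<\eta<0$, it gives $w>k/(N-k)=\frac57$, resp.\ $\frac7{11}$. Then $q(2-Z)\ge n-2-6e^2>\frac12$ by \eqref{I}. On the other hand, with $t=1/w-1$, \eqref{II} gives
\[
q(2-Z)<2t(n-2-kt)\le(n-2)^2/(2k)<\tfrac12 .
\]
This contradiction completes Step 1.

\smallskip
With $\psi$ as in \eqref{psi}, we can rewrite \eqref{A3} as $y^2A=Z(1-Z)\Phi$, where
\[
\Phi=\frac{4qy^2}{Z}+\frac{\psi(y)}{Z-1}-k-nw^2 .
\]
We show that on each of the two branches $Z$ is a parameter, $\psi>0$, and $\Phi$ has at most one zero in each of $(0,1)$ and $(1,2)$. This suffices, since $\psi>0$ excludes $Z=1$. Primes denote derivatives with respect to $Z$. Differentiating \eqref{I} and \eqref{II} gives
\begin{equation}\label{diff}
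ew'-\eta y'=\frac q{12},\qquad \eta Cw'+Dy'=\frac{qw^2}2,
\end{equation}
where $C=2k(1+y)/w-6$ and $D=6w-2ky$. If $\Delta=eD+\eta^2C\ne0$, then $Z$ is a local parameter and
\[
w'=\frac{q\,(D+6\eta w^2)}{12\Delta},\qquad y'=\frac{q\,(6ew^2-\eta C)}{12\Delta}.
\]

{\bf Step 2.} {\it The branch $w>1>y$, $Z>0$.}

Here $e=e(y)$, and $|\eta|<e\le\sqrt\nu<\frac12$ by \eqref{I} and \eqref{ebound}. Hence $6w-2k=6\nu+6e\ge6we$. Then \eqref{II} gives $12|\eta|\le1+1/e<1+1/|\eta|$, so $y>\frac23$. Moreover
\[
-6<C<4,\qquad D\ge1+6e,\qquad D\ge6we+2k|\eta|\ge6w^2|\eta|,
\]
where the last inequality uses $6we<2k$. Thus $\Delta>0$, $y'>0$ and $w'\ge0$. So $Z$ increases with $y$ wherever it is positive, and $Z\in(0,2)$ parametrizes the whole branch, with $y\to1$ as $Z\to2$.

By \eqref{diff}, $|\eta|w'\le q/12$, and so
\[
y'\le\frac{w^2+2/3}{4(1+6e)} .
\]
This is at most $\frac5{12}$. It is at most $\frac14$ if $e\ge\frac15$, and hence, by \eqref{elow}, if $Z\ge\frac12$. For $Z\ge\frac12$ it follows that $y\ge(2+Z)/4$. Thus $2Zy'\le y$ for all $Z$, so $y^2/Z$ is non-increasing. So is $-nw^2$.

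The function $\psi$ is concave and increasing for $y\le1$, and $\psi(\frac23)=k/9>0$. Hence $\psi(y)/(Z-1)$ decreases strictly on $(0,1)$. It also does so on $(1,2)$, because there
\[
\psi(y)-(Z-1)y'\psi_y(y)\ \ge\ \psi\big(y-(Z-1)y'\big)\ \ge\ \psi(\tfrac34)>0 .
\]
So $\Phi$ is strictly decreasing on both intervals.

\smallskip
{\bf Step 3.} {\it The branch $w<1<y$, $0<Z<2$.}

This is the curve of Proposition \ref{minus}. By \eqref{II}, $D<0<C$, so $\Delta>0$ and $y'<0$. By \eqref{diff} and \eqref{elow}, $-2nww'\le nq/(6|e|)<1/\sqrt Z$. By \eqref{etabound}, $\eta<\frac12$, so $\psi\ge\frac32+2\eta-5\eta^2>1$. Therefore $\partial\Phi/\partial Z<-Z^{-2}-1<-1/\sqrt Z$, and
\[
\Phi'<\Phi_y\,y',\qquad\text{where}\quad \Phi_y=\frac{8qy}Z+\frac{\psi_y}{Z-1}.
\]
It remains to see that $\Phi_y\ge0$ at each zero of $\Phi$. Then $\Phi'<0$ at each zero, which allows only one zero in an interval.

At a zero with $Z<1$ we have $4qy^2/Z>\psi/(1-Z)$. Since $2\psi-y\psi_y=2q+12\eta>0$, this gives $\Phi_y>0$. For $Z>1$ we have $\eta<\frac15$, and hence $\psi_y>0$. Indeed, if $\eta\ge\frac15$, then $w<\frac23$ by \eqref{elow}, and \eqref{II} gives the false inequality $\frac29>2\eta(2k-4)\ge\frac4{15}$.
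\end{proof}

\section{Einstein metrics with $x_1\ne x_5$ on the exceptional flag manifolds}

\subsection{The equations}
We write the metric as $(x_1,1,y,z,x_5)$, keep $\eta=y-1$, and put
\[
s=x_1+x_5,\quad P=x_1x_5,\quad \si=s/z,\quad \om=2/z,\quad u=\om-1,\quad v=\si-y,\quad \mu=nP/y .
\]
Let $R_0=(x_1R_1-x_5R_5)/(x_1-x_5)=ns/y+q(s^2-z^2)/(Pz)$. For $x_1\ne x_5$ the Einstein condition is equivalent to
\[
R_1=R_5,\qquad 2R_0+qR_4=pR_2+R_3,\qquad R_2=R_3,\qquad R_0=R_4 .
\]
By Proposition \ref{ricci} these four equations are, in order,
\begin{align}
\mu&=2k-2q(\si-1)-n\eta^2/y,\label{e1}\\
N(1+py)\om-qy(T+k\om^2)&=2T\si,\label{e2}\\
k\si(y^2-1)/P&=N\eta\om+qv,\label{e3}\\
\om^2&=(\si^2-1)/P+nv/(ky).\label{e4}
\end{align}
A positive solution comes from distinct $x_1,x_5>0$ if and only if $s^2>4P$. By \eqref{e4} this means
\begin{equation}\label{real}
\mu v<k .
\end{equation}
In this section a {\it solution} is a solution of \eqref{e1}--\eqref{real} with $y,\si,\om,P>0$. By \eqref{e4}, $\si>\min(1,y)$, and then \eqref{e3} shows that $y\neq1$. By \eqref{e1}, $\mu\le2k$ whenever $\si\ge1$.

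\begin{lemma}\label{apriori}
Every solution has $\om<\frac53$ and $v<\frac{10}9$.
\end{lemma}

\begin{proof}
If $s>z$, then \eqref{e4} and \eqref{real} give $\om^2>\si^2nv/(ky)$, that is,
\begin{equation}\label{real2}
ns^2(s-zy)<4kyz .
\end{equation}
Equation \eqref{e2} can be written as
\begin{equation}\label{Q}
2T(s-zy)=2N-yQ(z)/z,\qquad Q(z)=Tkz^2-2Npz+4qk .
\end{equation}
The quadratic $Q$ is negative at $\frac34q$ and $\frac65$, and positive at $\frac54$. If $Q(z)\le0$, then $z<\frac54<N/T$ and $s\ge N/T+zy$. The left side of \eqref{real2} is then at least $4n(N/T)^2yz$, a contradiction. So $Q(z)>0$, and $zv=s-zy<N/T\le\frac43$. The lemma follows if $z>\frac65$, and it remains to exclude $z<\frac34q\le\frac38$.

For such $z$ we have $s<\frac58(1+y)$. Otherwise
\[
ns^2(s-zy)\ge\tfrac{75}{512}(1+y)^2(5+2y)>\tfrac{75}{512}\cdot26y>\tfrac{15}4y>4kyz,
\]
where we used $(1+y)^2(5+2y)-26y=(3y-2)^2+(2y^3-2y+1)>0$. Since $s^2>4P$, it follows that $ks(1+y)/P>\frac{32}5k>12$. Now \eqref{e3} says that
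\[
\eta\big(ks(1+y)/P-12\big)=qzv .
\]
Thus $\eta$ and $v$ have the same sign, which is positive because $\si>\min(1,y)$. Using $zv<\frac43$ we get $1<y<\frac76$.

In this range $P<s^2/4$ gives $(P+\eta^2)/y<\frac37$. By \eqref{e1}, $2q\si>4p-\frac37n$, so $v>3.5$, resp.\ $4.6$. The inequality of arithmetic and geometric means, applied to \eqref{e2}, gives $2q\si<9(1+py)^2/(kTy)<5.19$, resp.\ $4.63$. By \eqref{e1}, $\mu>0.73$, resp.\ $0.62$. Hence $\mu v>k$, contrary to \eqref{real}.
\end{proof}

In particular $n-pu>2$. Subtracting \eqref{e3} and $ky$ times \eqref{e4} from \eqref{e2}, we obtain
\begin{equation}\label{J}
kyu(n-pu)=vJ,\qquad J=T+1-k(\si y+1)/P .
\end{equation}
If $\si\ge1$, then $\mu\le2k$ gives
\begin{equation}\label{Jbound}
J\le T+1-\tfrac n2(\si+1/y)\le k-\tfrac n2v .
\end{equation}
If also $v>0$, then $vJ\le k^2/(2n)$. Therefore
\begin{equation}\label{ubound}
u<1/(4y)\qquad\text{if }\si\ge1\text{ and }v>0 .
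\end{equation}
We will also use $\Theta=N(1+py)-qky(\om+1)$, which is positive by Lemma \ref{apriori}.

\subsection{The case of $y>1$}

\begin{prop}\label{big}
There is exactly one solution with $y>1$. It is the K\"ahler metric with $y=N/(T-1)$.
\end{prop}

\begin{proof}
Here $\si>1$ and $\mu\le2k$. Put $\pi=P+1-y^2$. Equation \eqref{e1} reads $n\pi/(2y)=N-(T-1)y-qv$, and with its help \eqref{e2}--\eqref{e4} become
\begin{align}
\Theta u&=(2n+k)v-n\pi/(2y),\label{b2}\\
N\eta u&=kv-(k\si-\mu/2)\,\pi/P,\label{b3}\\
P(\om+1)u&=(\si+y+\mu/k)v-\pi .\label{b4}
\end{align}
They are solved by $u=v=\pi=0$. This means $z=2$, $\{x_1,x_5\}=\{y-1,y+1\}$ and $y=N/(T-1)$.

Eliminating $\pi$ from \eqref{b2} and \eqref{b4} gives
\[
\frac yn\big(2\Theta-\mu(\om+1)\big)\,u=\Big(\big(2+\tfrac{2k}n\big)y-v-\frac\mu k\Big)\,v .
\]
By Lemma \ref{apriori} both coefficients are positive. For the first one, note that $\Theta-k(\om+1)>6(1+py)-\frac{20}3(1+qy)>0$. So any other solution has $v\ne0$ and $u/v>0$.

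We claim that $(\si^2-1-P)/v>0$. Otherwise
\[
\frac{\pi}{Pv}=\frac1v\Big(1-\frac{y^2-1}P\Big)\ge\frac1v\Big(1-\frac{y^2-1}{\si^2-1}\Big)=\frac{\si+y}{\si^2-1}>\frac1{\si-1}.
\]
Since $k\si-\mu/2\ge k(\si-1)$, \eqref{b3} would give $u/v<0$.

The claim and \eqref{e4} give $(2+u)u/v>n/(ky)$. By \eqref{J}, $J>n(n-pu)/(2+u)$. If $v>0$, then $0<u<\frac14$ by \eqref{ubound}, so $J>\frac83>k$. If $v<0$, then $u<0$, so $J>n^2/2>4=T+1-\frac n2$. Both conclusions contradict \eqref{Jbound}.
\end{proof}

\subsection{The case of $y<1$}
Here $v>0$. Put $t=\si-1$, $\zeta=(T+1)y-n$ and $\gamma=1+2/n$, and regard $P$ as a function of $(y,\si)$ by \eqref{e1}. Equations \eqref{e2} and \eqref{e4} become
\begin{equation}\label{c24}
\zeta=2Tt-\Theta u,\qquad \zeta=\big(n+ky(\si+1)/P\big)t-ky(\om+1)u .
\end{equation}
The combination $(1+py)\eqref{e3}-(1-y)\big[\eqref{e2}+qky\,\eqref{e4}\big]$ does not contain $\om$. It reads $k\si yF/P=0$, where
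\begin{equation}\label{F}
F(y,\si)=\frac{\zeta(1-y)(\gamma-y)}y-qt\Big(\frac{P-1+y}\si+\gamma(1-y)\Big).
\end{equation}
So we may replace \eqref{e3} by $F=0$. If $t=0$, the system is equivalent to $\zeta=u=0$. This is the K\"ahler metric with $z=2$, $\{x_1,x_5\}=\{1-y,1+y\}$ and $y=n/(T+1)$. By \eqref{kahler}, no solution with $y<1$ and $t\ne0$ is K\"ahler.

\begin{lemma}\label{box}
Every solution with $y<1$ and $t\ne0$ has $(y,\si)\in\mathcal R=[\frac n4,1]\times[1,2]$. On $\mathcal R$ we have $F_y<0$ and $F_\si<0$.
\end{lemma}

\begin{proof}
We first show that $\zeta/t\ge3$ if $t>0$, and $\zeta/t\ge2$ if $t<0$. If $u/t<0$, then $\zeta/t>2T$ by \eqref{c24}. Let $u/t\ge0$. Then $u<1/(4y)$, by \eqref{ubound} if $t>0$ and trivially if $t<0$. Twice the second equation in \eqref{c24} minus the first is
\[
\zeta=2\big(ky(\si+1)/P-p\big)t+\big(N(1+py)-k^2y(\om+1)\big)u .
\]
The coefficient of $u$ is positive, since $k^2(2y+\frac14)<6(1+py)$ on $[0,1]$. If $t>0$, then $\mu\le2k$ gives $\zeta/t\ge2(n-p)\ge3$. If $t<0$, we get $\zeta/t\ge2(k-p)=2$ from $P<y(\si+1)$. The latter holds because, by $\si>y$, the difference $y(\si+1)-P$ exceeds the positive quadratic $\frac73y^2-3y+1$, resp.\ $\frac{11}5y^2-\frac{13}5y+1$.

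Next, whenever $P-1+y\le\si$, the equation $F=0$ gives
\begin{equation}\label{upper}
\frac\zeta t\le\frac{qy}{\gamma-y}\Big(\frac1{1-y}+\gamma\Big).
\end{equation}
The right side increases with $y$. It is less than $2$ at $y=\frac35$ and less than $3$ at $y=\frac n4$.

If $t<0$, then $\zeta<0$, so $y<\frac35$ and $P-1+y<y\si+2y-1<\si$. Then \eqref{upper} contradicts $\zeta/t\ge2$. If $t>0$ and $y\le\frac n4$, then $P-1+y\le\frac k2-1+\frac n4=1$, and \eqref{upper} contradicts $\zeta/t\ge3$. So $y>\frac n4$ and $0<t\le\zeta/3<k/3<1$.

For the derivatives, write $F=\Lambda(y)-qt\,(\al/\si+\be)$, where $\Lambda$ is the first term of \eqref{F} and
\[
(\al,\be)=\big(5y-2-y^2,\ \tfrac53-2y\big),\quad\text{resp.}\quad\big(\tfrac{23}5y-2-y^2,\ \tfrac85-\tfrac95y\big).
\]
The concave functions $\al$ and $\al/4+\be$ are positive at $y=\frac n4$ and $y=1$. Hence $F_\si=-q(\al/\si^2+\be)<0$. The function
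\[
\Lambda_y=2(T+1)y+(n+2)/y^2-(T+1)(1+\gamma)-n
\]
is convex and is less than $-\frac12$ at both endpoints. Since $\al_y/\si+\be_y\ge-\frac12$, we get $F_y\le\Lambda_y+\frac14<0$.
\end{proof}

\begin{prop}\label{small}
There is exactly one solution with $y<1$ and $t\ne0$.
\end{prop}

\begin{proof}
{\bf Uniqueness.} Take two distinct solutions, indexed so that $y_1\le y_2$. A solution is determined by $(y,\si)$, and Lemma \ref{box} gives $\si_1\ge\si_2$. So
\[
\delta=2(\si_1-\si_2)+\si_2(y_2-y_1)/y_2>0 .
\]
Put $W=\om_1+\om_2$. By \eqref{ubound}, $W<\frac83$. On $\mathcal R$ the function $P$ increases with $y$ and decreases with $\si$. Thus $P_1\le P_2$, and also $P_1\le2ky_1/n$. By \eqref{e4},
\[
W(\om_1-\om_2)\ge\frac{\si_1^2-\si_2^2}{P_1}+\frac nk\Big(\frac{\si_1}{y_1}-\frac{\si_2}{y_2}\Big)\ge\frac{n\delta}{ky_1}.
\]
Write \eqref{e2} as $2T\si=N\om+y\chi(\om)$, where $\chi(\om)=Np\om-q(T+k\om^2)$. Since $N^2<4Tk$, we have $\chi(\om)<N\om$, and so $\chi(\om_2)<T\si_2/y_2$. Subtracting the two instances of \eqref{e2}, we get
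\[
T\delta\ge(\om_1-\om_2)\big(N+y_1(Np-qkW)\big)\ge ky_1(\om_1-\om_2)(N-qW).
\]
The two estimates give $TW\ge n(N-qW)$. Hence $W\ge6n/(T+qn)\ge3$, a contradiction.

\smallskip
{\bf Existence.} We have $F(1,\si)\le0$ for $1\le\si\le\frac53$, and $F(\frac n4,\frac53)=\frac{73}{1440}$, resp.\ $\frac7{180}$. By Lemma \ref{box}, $F=0$ defines a continuous arc $y=y(\si)\in(\frac n4,1]$ for $1\le\si\le\frac53$, with $y=1$ only at $\si=1$. On this arc \eqref{e1} gives $\frac32k<\mu\le2k$. Define $\om\ge0$ by \eqref{e4}, and let $H$ be the left side of \eqref{e2} minus its right side. We need a zero of $H$ with $\si>1$ and $\mu v<k$.

At $\si=1$ we have $v=\om=0$ and $H<0$. At $\si=\frac53$ we have $\mu v>k$. So there is a first point of the arc with $\mu v=k$, and it suffices to show that $H>0$ there.

At this point $s^2=4P$ and $v\ge\frac12$, so $\si\ge\frac54$. By \eqref{e1}, $\frac78<P\le\frac{19}{12}y$, resp.\ $\frac78<P\le\frac{27}{20}y$. Hence $z=2\sqrt P/\si$ lies in $[1,2.1]$. As in \eqref{Q},
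\[
\frac{zH}{2T}=\frac NT+\kappa(z)y-s,\qquad \kappa(z)=2-\frac z4-\frac5{9z},\quad\text{resp.}\quad\frac{12}7-\frac z6-\frac1{3z}.
\]
The concave function $\kappa$ exceeds $1.19$ at $z=1$ and $z=2.1$. Since $N/T=\frac43$, resp.\ $\frac97$,
\[
\big(N/T+\kappa(z)y\big)^2\ge4.76\,(N/T)\,y>4P=s^2 .
\]
Thus $H>0$.
\end{proof}

\subsection{Proof of Theorem A}
Proposition \ref{four} gives exactly four Einstein metrics with $x_1=x_5$, and none of them is K\"ahler. Up to the interchange of $x_1$ and $x_5$, this section gives exactly three with $x_1\ne x_5$. One is the non-K\"ahler metric of Proposition \ref{small}. The other two are K\"ahler, and after scaling they are
\[
(5,7,12,14,19),\ (5,11,6,22,17)\ \text{ for }\E_6,\qquad (7,11,18,22,29),\ (7,17,10,34,27)\ \text{ for }\E_7 .
\]
By Lemma \ref{isom}, no two of the seven metrics are isometric up to scale. \qed

\medskip
The proof characterizes each non-K\"ahler metric as the only Einstein metric in an explicit region. Table 2 matches these regions with the approximate values computed in \cite{ACS}, rescaled to $x_2=1$. These values play no part in the proofs.

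\medskip
\begin{center}
{\small {\bf Table 2.} The non-K\"ahler Einstein metrics $(x_1,x_3,x_4,x_5)$

\smallskip
\begin{tabular}{l|c|c}
Region & $\E_6$ & $\E_7$\\ \hline
$x_1=x_5,\ y<1,\ Z<1$ & $(1.259,\,0.766,\,0.237,\,1.259)$ & $(1.374,\,0.848,\,0.157,\,1.374)$\\
$x_1=x_5,\ y<1,\ Z>1$ & $(1.333,\,0.890,\,1.780,\,1.333)$ & $(1.426,\,0.931,\,1.806,\,1.426)$\\
$x_1=x_5,\ y>1,\ Z<1$ & $(0.732,\,1.195,\,0.250,\,0.732)$ & $(0.631,\,1.103,\,0.149,\,0.631)$\\
$x_1=x_5,\ y>1,\ Z>1$ & $(0.629,\,1.027,\,1.007,\,0.629)$ & $(0.548,\,1.012,\,0.907,\,0.548)$\\
$x_1>x_5,\ y<1<\si$ & $(1.560,\,0.883,\,1.804,\,0.869)$ & $(1.691,\,0.926,\,1.849,\,0.729)$
\end{tabular}}
\end{center}

\end{document}
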